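# Broadcast channels with conferencing decoders: a tighter outer bound and the Gaussian capacity region to within half a bit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strictly improve the outer bound of Farsani and Yu for the two-receiver broadcast channel with bidirectional conferencing. The new bound holds for any number of conference rounds. For Gaussian channels we evaluate it in closed form, using an entropy power inequality suited to interactive protocols. We also determine the Gaussian capacity region, with all three messages and both links, to within half a bit per message for every noise correlation $\lambda$. The previous gap, $\frac12\log\frac{2}{1-|\lambda|}$, is unbounded. For $|\lambda|=1$ we determine the region exactly.

## 1. Model and previous results

Independent uniform messages $M=(M_0,M_1,M_2)$, of rates $R=(R_0,R_1,R_2)$, determine the input $X^n$ of a memoryless channel $p(y_1,y_2|x)$. The receivers then confer for any finite number of rounds. Each conference message is a function of its sender's channel output and the earlier messages. The total conference rate is at most $C_{12}$ from receiver 1 to receiver 2, and at most $C_{21}$ in the other direction. Receiver $i$ decodes $(M_0,M_i)$ from $Y_i^n$ and the transcript $J$.

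Write $\mathcal C$ for the capacity region, $R_\Sigma=R_0+R_1+R_2$, $x^+=\max(x,0)$ and $\psi(x)=\frac12\log_2(1+x)$. All rates are nonnegative. By time sharing, the set of achievable $(R,C_{12},C_{21})$ is convex. Common rate can always be reassigned to private messages.

The **Gaussian channel** is $Y_1=aX+N_1$, $Y_2=bX+N_2$, with unit-variance noises of correlation $\lambda$. We normalize the power to 1 and assume $|a|\ge|b|$ and $a\ne0$. Put
$$S_1=a^2,\qquad S_2=b^2,\qquad S=S_1+\frac{(b-\lambda a)^2}{1-\lambda^2},\qquad r_i(\beta)=\psi(S_i)-\psi(\beta S_i).$$
On $[0,1]$ we have $r_2\le r_1$, and $\psi(\beta S_1)+r_2(\beta)$ is nondecreasing with maximum $\psi(S_1)$. For $|\lambda|<1$ there is a linear sufficient statistic
$$w_1Y_1+w_2Y_2=X+N,\qquad N\sim\mathcal N(0,1/S).\tag{1}$$
Thus $\psi(S)$ is the capacity with full cooperation. The case $b=\lambda a$ is the physically degraded one.

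### The results of Farsani and Yu

For a law $p=p(u,v,x)$, define $\mathcal P(p;C_{12},C_{21})$ by
$$\begin{aligned}
R_0+R_1&\le I(U;Y_1)+C_{21},\\
R_2&\le \min\{I(X;Y_1|Y_2,U)+I(X;Y_2),\ I(X;Y_2|Y_1,U)+I(X;Y_1)\},\\
R_\Sigma&\le I(U;Y_1)+I(X;Y_2|U)+C_{12}+C_{21},\\
R_\Sigma&\le I(U;Y_1)+I(X;Y_1,Y_2|U)+C_{21},
\end{aligned}\tag{2}$$
their mirror images ($1\leftrightarrow2$, $U\to V$), and $R_\Sigma\le I(X;Y_1,Y_2)$. The main theorem of Farsani and Yu [1, Theorem 1] is
$$\mathcal C\subseteq\mathcal R_{\rm FY}:=\bigcup_p\mathcal P(p;C_{12},C_{21}).$$
Its Gaussian form $\mathcal R^G_{\rm FY}$ [1, Theorem 6] requires, for some $\alpha,\beta\in[0,1]$,
$$\begin{gathered}
R_0+R_1\le r_1(\alpha)+C_{21},\qquad R_0+R_2\le r_2(\beta)+C_{12},\\
R_1\le\psi(\beta S)+r_2(\beta),\qquad R_2\le\psi(\alpha S)+r_2(\alpha),\\
R_\Sigma\le\psi(\beta S_1)+r_2(\beta)+C_{12}+C_{21},\\
R_\Sigma\le\min\{\psi(\beta S)+r_2(\beta)+C_{12},\ \psi(\alpha S)+r_1(\alpha)+C_{21},\ \psi(S)\}.
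\end{gathered}\tag{3}$$
In the two special cases $R_2=0$ and $C_{12}=0$, they obtain the exact region for $|\lambda|=1$ and a half-bit gap otherwise [1, Theorems 7–10]. In general their gap is $\frac12\log\frac2{1-|\lambda|}$ [1, Theorem 11].

### Other work

These are the best results I know for the bidirectional problem. For $C_{21}=0$, later papers [2, 3] identify the part of the boundary that decode-and-forward is known to attain. For one message and one link, the model is the primitive relay channel, where [4, 5] improve the cut-set bound. Those arguments use that the relay's message depends on its own observation alone, which fails in a conference. I do not claim to dominate them in that special case.

Remark 3 of [1] refers to further Gaussian applications in Farsani's thesis, which I could not consult. It may contain special cases of Theorem 3.

## 2. New results

**Theorem 1 (general outer bound).** Let the alphabets be finite, and fix any auxiliary channel $p(z|x,y_1,y_2)$ with finite output. Let $\mathcal R(Z)$ be the set of $R$ for which there are a law $p(u,v,x)$ and a kernel of product form
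$$p(k|x,y_1,y_2)=f_1(k,x,y_1)\,f_2(k,x,y_2)$$
with the following properties. First, $|\mathcal U|,|\mathcal V|\le|\mathcal X|+2$ and $|\mathcal K|\le|\mathcal Y_1||\mathcal Y_2|+3$. Second, with $K$ and $Z$ conditionally independent given $(X,Y_1,Y_2)$,
$$\delta_1:=I(K;Y_2|X,Y_1,Z)\le C_{21},\qquad \delta_2:=I(K;Y_1|X,Y_2,Z)\le C_{12},$$
$$R\in\mathcal P(p;\,C_{12}-\delta_2,\,C_{21}-\delta_1),$$
$$R_\Sigma\le I(X;Y_1,Y_2,Z)+I(Y_1;Y_2|Z)-I(Y_1;Y_2|X,Z,K).\tag{4}$$
Then $\mathcal C\subseteq\mathcal R(Z)\subseteq\mathcal R_{\rm FY}$. The second inclusion can be strict, even for a binary channel with both links positive and $Z$ constant.

For the Gaussian channel with $|\lambda|<1$, define
$$\rho=\frac{\lambda S-ab}{1+S+|\lambda+ab|}.$$
Since $\lambda S-ab=-(a-\lambda b)(b-\lambda a)/(1-\lambda^2)$, we have $\rho=0$ only when $b=\lambda a$.

**Theorem 2 (Gaussian outer bound).** Let $|\lambda|<1$ and $R\in\mathcal C$. Then there are $\alpha,\beta\in[0,1]$, $\delta_1\in[0,C_{21}]$ and $\delta_2\in[0,C_{12}]$ such that
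$$\begin{aligned}
R_0+R_1&\le r_1(\alpha)+C_{21}-\delta_1,& R_2&\le\psi(\alpha S),\\
R_0+R_2&\le r_2(\beta)+C_{12}-\delta_2,& R_1&\le\min\{\psi(\beta S),\ \psi(\beta S_1)+C_{21}-\delta_1\},
\end{aligned}\tag{5}$$
$$R_\Sigma\le\psi(S)+\tfrac12\log\big(1-\rho^2\,2^{-2(\delta_1+\delta_2)}\big).\tag{6}$$

Every inequality in (3) follows from one of these or from a sum of two.

Let $\mathcal O$ be the set of $R$ such that, for some $\beta\in[0,1]$,
$$\begin{gathered}
R_0+R_1\le\psi(S_1)+C_{21},\qquad R_1\le\psi(\beta S_1)+C_{21},\\
R_0+R_2\le r_2(\beta)+C_{12},\qquad R_\Sigma\le\psi(S).
\end{gathered}\tag{7}$$
Then $\mathcal R^G_{\rm FY}\subseteq\mathcal O$. To see this, increase $\beta$ in (3) until $\beta=1$ or $R_0+R_2=r_2(\beta)+C_{12}$. The bound on $R_1$ in (7) then follows from the first line or the third line of (3), respectively.

**Theorem 3 (Gaussian capacity region).** Let $C_{12},C_{21}$ be arbitrary.

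**(a)** Let $|\lambda|<1$ and $R\in\mathcal O$, and put $g=\psi(2^{R_\Sigma-\psi(S)})\le\frac12$. Then $R-e\in\mathcal C$ for some $e\in[0,g]^3$ with $e_0+e_1+e_2\le2g$.

**(b)** If $|\lambda|=1$ and $b\ne\lambda a$, then $\mathcal C=\mathcal O$, with $S=\infty$.

So the loss is at most half a bit per message and one bit in total, uniformly in all parameters. The gaps quoted from [1] bound the total loss. The case omitted from (b) is trivial, since then $Y_2=\pm Y_1$.

**Corollary 4.** Let $|\lambda|<1$, let $C=C_{12}+C_{21}$, and let $C_\Sigma$ be the sum capacity. Then
$$\psi\Big(\rho^2\,\frac{1+S}{1+S_1}\,2^{-2C}\Big)\ \le\ \psi(S)-C_\Sigma\ \le\ \psi\Big(\frac{1+S}{1+S_2}\,2^{-2C}\Big).\tag{8}$$
In particular:

1. If $b\ne\lambda a$, no finite conference attains the full-cooperation capacity. The deficit is $\Theta(2^{-2C})$ as $C\to\infty$.
2. If $b\neq\lambda a$ and $C_{21}\ge\psi(S)-\psi(S_1)$, Theorem 2 is strictly tighter than (3).
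3. The worst-case per-message gap between $\mathcal R^G_{\rm FY}$ and $\mathcal C$ is exactly half a bit. Hence the constant $\frac12$ in Theorem 3 cannot be lowered.

**Sources of the ideas.** The converse combines dependence balance [6] with an auxiliary receiver [7], a combination also used in [8]. Penalties like $\delta_1$ appear in the one-way bounds of [5]. Product-form kernels are used to study interaction in [9]. Lemma 5 below is a two-sided relative of Courtade's inequality [10], and its proof adapts Rioul's transport-and-rotation argument [11]. Achievability uses the inner bound of [1], including their idea of letting a quantizer depend on decoded codewords.

## 3. Proof of Theorem 1

Take a sequence of codes with vanishing error probability, and generate $Z^n$ memorylessly. The symbol $\lesssim$ hides $o(n)$ terms. Steps 1–3 also hold for the Gaussian channels of Section 5, with differential entropies for continuous variables.

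**Step 1: the variable $K$.** Let $Q$ be an independent uniform time index, and let $(X,Y_1,Y_2,Z)$ be the symbols at time $Q$. Set
$$\Omega_t=(M,\,Y_2^{t-1},\,Y_{1,t+1}^n,\,Z^{t-1},\,Z_{t+1}^n),\qquad K=(Q,\Omega_Q,J).$$
Given $X$, the pair $(Q,\Omega_Q)$ is independent of $(Y_1,Y_2,Z)$.

By induction on the rounds, the event $J=j$ has the form $\{Y_1^n\in\mathcal A_j\}\cap\{Y_2^n\in\mathcal B_j\}$. Given $(\Omega_t,Y_{1t},Y_{2t},Z_t)$, the remaining outputs are $Y_1^{t-1}$ and $Y_{2,t+1}^n$. They belong to disjoint sets of times, so they are conditionally independent, with laws determined by $\Omega_t$. Therefore
$$\Pr(J=j\mid\Omega_t,Y_{1t}=y_1,Y_{2t}=y_2,Z_t)=f_1(y_1)f_2(y_2),\tag{9}$$
where $f_1,f_2$ take values in $[0,1]$ and are determined by $(t,\Omega_t,j)$. Thus $K$ has the required form.

**Step 2: reduced link capacities.** By memorylessness,
$$\begin{aligned}
n\delta_1&=\sum_tI(J;Y_{2t}|\Omega_t,Y_{1t},Z_t)\le\sum_tI(J,Y_1^{t-1};Y_{2t}|\Omega_t,Y_{1t},Z_t)\\
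&=\sum_tI(J;Y_{2t}|M,Y_1^n,Z^n,Y_2^{t-1})\le H(J|M,Y_1^n).
\end{aligned}$$
Reversing time gives $n\delta_2\le H(J|M,Y_2^n)$.

The transcript is determined by $Y_1^n$ and the messages sent by receiver 2, so $H(J|Y_1^n)\le nC_{21}$. Hence $\delta_1\le C_{21}$, and for any subsets $L,L'$ of the messages,
$$I(L;J|Y_1^n,L')\le H(J|Y_1^n)-H(J|M,Y_1^n)\le n(C_{21}-\delta_1).$$
The mirror statements also hold. With $L=(M_0,M_1)$, Fano's inequality now gives
$$\begin{aligned}
n(R_0+R_1)&\lesssim I(L;Y_1^n)+n(C_{21}-\delta_1),\\
nR_2&\lesssim I(X^n;Y_2^n|L)+n(C_{12}-\delta_2),\\
nR_2&\lesssim I(X^n;Y_1^n,Y_2^n|L),
\end{aligned}\tag{10}$$
together with their mirror images.

**Step 3: inequality (4).** If $F$ is a function of $(A,D)$, then $I(A;B|D,F)\le I(A;B|D)$. Apply this to each conference message in turn, and then to the receivers' estimates, which together form an estimate $\hat M$ of $M$. We obtain
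$$I(Y_1^n;Y_2^n|Z^n,J,\hat M)\le I(Y_1^n;Y_2^n|Z^n).$$
Replacing $\hat M$ by $M$ changes the left side by at most $H(M|\hat M)+H(\hat M|M)=o(n)$.

Next expand by the chain rule in both arguments and keep only the terms with $s=t$:
$$\begin{aligned}
I(Y_1^n;Y_2^n|Z^n,J,M)&=\sum_{s,t}I(Y_{1s};Y_{2t}|Z^n,J,M,Y_{1,s+1}^n,Y_2^{t-1})\\
&\ge nI(Y_1;Y_2|X,Z,K).
\end{aligned}$$
Combining these facts with $nR_\Sigma\lesssim I(X^n;Y_1^n,Y_2^n,Z^n)$ gives
$$\begin{aligned}
n[R_\Sigma+I(Y_1;Y_2|X,Z,K)]&\lesssim I(X^n;Y_1^n,Y_2^n,Z^n)+I(Y_1^n;Y_2^n|Z^n)\\
&=H(Y_1^n|Z^n)+H(Y_2^n|Z^n)+H(Z^n)-H(Y_1^n,Y_2^n,Z^n|X^n)\\
&\le n[H(Y_1|Z)+H(Y_2|Z)+H(Z)-H(Y_1,Y_2,Z|X)].
\end{aligned}\tag{11}$$
The last bracket equals $I(X;Y_1,Y_2,Z)+I(Y_1;Y_2|Z)$.

**Step 4: the inequalities (2).** This step follows [1]. Put $U_t=(L,Y_2^{t-1},Y_{1,t+1}^n)$ and $U=(Q,U_Q)$. For $\{i,j\}=\{1,2\}$, the chain rule and memorylessness give
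$$\begin{gathered}
I(L;Y_1^n)\le nI(U;Y_1),\qquad I(X^n;Y_i^n|L)\le nI(X;Y_i),\\
I(X^n;Y_i^n|Y_j^n,L)\le nI(X;Y_i|Y_j,U).
\end{gathered}$$
They also give
$$\begin{aligned}
I(L;Y_1^n)&\le\sum_t\big[I(U_t;Y_{1t})-I(Y_2^{t-1};Y_{1t}|L,Y_{1,t+1}^n)\big],\\
I(X^n;Y_2^n|L)&\le\sum_t\big[I(X_t;Y_{2t}|U_t)+I(Y_{1,t+1}^n;Y_{2t}|L,Y_2^{t-1})\big].
\end{aligned}$$
On adding these two, the second terms cancel by the Csiszár sum identity [12]. Hence
$$I(L;Y_1^n)+I(X^n;Y_2^n|L)\le n[I(U;Y_1)+I(X;Y_2|U)].$$
Substitution into (10) yields (2) with the reduced link capacities. The mirror inequalities are proved in the same way, and $R_\Sigma\le I(X;Y_1,Y_2)$ is the cut-set bound.

**Step 5: cardinalities and the limit.** The constraints involve $U$, $V$ and $K$ separately. The support lemma [12] reduces $U$ to $|\mathcal X|+2$ values while preserving $p(x)$, $H(Y_1|U)$, $H(Y_2|U)$ and $H(Y_1,Y_2|U)$. The same holds for $V$.

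For each $x$, multiply $p(k|x,y_1,y_2)$ by weights $\omega_k\ge0$, which preserves the product form. Normalization imposes $|\mathcal Y_1||\mathcal Y_2|$ linear equations on the weights. Preserving $H(Y_2|Y_1,Z,K)$, $H(Y_1|Y_2,Z,K)$ and $I(Y_1;Y_2|Z,K)$ given $X=x$ imposes three more. By Carathéodory's theorem for cones, some solution has at most $|\mathcal Y_1||\mathcal Y_2|+3$ nonzero weights.

The admissible laws now form a compact set, because product form is the closed condition of having rank at most one. Letting $n\to\infty$ along a subsequence proves $\mathcal C\subseteq\mathcal R(Z)$. The inclusion $\mathcal R(Z)\subseteq\mathcal R_{\rm FY}$ holds because $\delta_1,\delta_2\ge0$.

**Step 6: strictness.** Let $X$ be binary and let $Y_2$ be a fair bit independent of $X$. Let $Y_1=X\oplus Y_2\oplus E$, with $E$ an independent Bernoulli$(\epsilon)$ bit and $0<\epsilon<\frac12$. Take any links with $0<C_{12}+C_{21}\le1-H(E)$. Uniform $X$ and constant $U,V$ show that $(0,C_{21},C_{12})\in\mathcal R_{\rm FY}$.

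Suppose this point lies in $\mathcal R(Z)$ with $Z$ constant. Every input has $I(X;Y_1)=I(X;Y_2)=0$. So the first line of (2) and its mirror image force $\delta_1=\delta_2=0$. Since $p(y_1,y_2|x)>0$, the kernel of $K$ then depends on neither $y_1$ nor $y_2$, for each $x$ of positive probability. The right side of (4) becomes
$$I(X;Y_1,Y_2)+I(Y_1;Y_2)-I(Y_1;Y_2|X)=I(X;Y_1)+I(X;Y_2)=0.$$
This contradicts $R_\Sigma>0$. ∎

## 4. An entropy power inequality for interaction

In this section information is in nats. Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. Let $\varphi_r$ be the standard bivariate normal density with correlation $r$, and put $h_0=\frac12\ln(2\pi e)$.

**Lemma 5.** Let $|\rho|<1$ and $\kappa=\rho/(1-\rho^2)$. Suppose $(A,B)$ has density $f_1(x)f_2(y)\varphi_\rho(x,y)$, with $f_1,f_2$ bounded, measurable and nonnegative. Then
$$e^{-2I(A;B)}+\Big(\frac{\kappa}{2\pi e}\Big)^2e^{2h(A|B)+2h(B|A)}\le1.\tag{12}$$

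*Proof.* The case $\rho=0$ is trivial. Changing the sign of $B$ if necessary, assume $\rho>0$.

We may also assume that $f_1,f_2$ are continuous and bounded away from zero. Indeed, approximate them almost everywhere by uniformly bounded functions of this kind, and renormalize. The joint and marginal densities converge almost everywhere and are bounded by fixed multiples of Gaussian densities. Their entropies converge by dominated convergence, since $|t\ln t|=O(\sqrt t)$ on bounded intervals.

Let $p(x|y)$, $F(x|y)$ and $m(y)$ be the density, distribution function and mean of $A$ given $B=y$. Define
$$s(x|y)=\int_x^\infty(x'-m(y))\,p(x'|y)\,dx'>0.$$
The density $p(x|y)$ is proportional to a function of $x$ times $e^{\kappa xy}$. Differentiating under the integral gives
$$\partial_yF(x|y)=-\kappa\,s(x|y).\tag{13}$$

*A lower bound on $s$.* We claim that
$$\mathbb E\ln s(A|B)\ge h(A|B)-2h_0.\tag{14}$$
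The left side is well defined because $\mathbb E\,s(A|B)\le\mathbb E|A-m(B)|<\infty$.

Fix $y$, let $G$ be standard normal, and put $T=F(\cdot|y)^{-1}\circ\Phi$. Then $T(G)$ has density $p(\cdot|y)$, and $\mathbb E\ln T'(G)=h(A|B=y)-h_0$. We use Hoeffding's covariance formula and the classical identity $\partial_r\int_u^\infty\!\int_v^\infty\varphi_r=\varphi_r(u,v)$. They give
$$\begin{aligned}
s(T(u)|y)=\operatorname{Cov}(T(G),1_{G>u})&=\int T'(v)\operatorname{Cov}(1_{G>v},1_{G>u})\,dv\\
&=\int_0^1\!\!\int T'(v)\,\varphi_r(u,v)\,dv\,dr.
\end{aligned}$$
For fixed $u$, the function $\varphi_r(u,v)/\varphi(u)$ is a probability density in $(v,r)\in\mathbb R\times(0,1)$. By Jensen's inequality,
$$\ln s(T(u)|y)\ge\ln\varphi(u)+\int_0^1\!\!\int\ln T'(v)\,\frac{\varphi_r(u,v)}{\varphi(u)}\,dv\,dr.$$
Integrate against $\varphi(u)$. The right side becomes $-h_0+\mathbb E\ln T'(G)=h(A|B=y)-2h_0$. Averaging over $y$ proves (14).

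*A rotation.* Let $p_B$ and $F_B$ be the density and distribution function of $B$. The variables
$$G_1=\Phi^{-1}(F(A|B)),\qquad G_2=\Phi^{-1}(F_B(B))$$
are independent standard normals. Take $c_1,c_2>0$ with $c_1^2+c_2^2=1$. Then $W=w(A,B):=c_2G_2-c_1G_1$ is standard normal. By (13),
$$\partial_yw(A,B)=c_2\frac{p_B(B)}{\varphi(G_2)}+c_1\kappa\frac{s(A|B)}{\varphi(G_1)}>0.$$
Since $w(x,\cdot)$ is increasing, $\int\varphi(w)\,\partial_yw\,dy\le1$ for each $x$. Averaging over the law of $A$ gives
$$1\ge c_2\,\mathbb E\Big[\frac{\varphi(W)}{\varphi(G_2)}\,\frac{p_B(B)}{p_{B|A}(B|A)}\Big]+c_1\kappa\,\mathbb E\Big[\frac{\varphi(W)}{\varphi(G_1)}\,\frac{s(A|B)}{p_{B|A}(B|A)}\Big].$$
Apply $\mathbb E\,\Xi\ge\exp\mathbb E\ln\Xi$ to each term. The factors $\varphi$ cancel, because $W$, $G_1$ and $G_2$ have the same law. With (14) we get
$$1\ge c_2\,e^{-I(A;B)}+c_1\frac{\kappa}{2\pi e}\,e^{h(A|B)+h(B|A)}.$$
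Maximizing over $(c_1,c_2)$ gives (12). ∎

## 5. Proof of Theorem 2

**The auxiliary receiver.** Put $\eta=(\lambda+ab)/(1+S)$. Let $Z=z_1Y_1+z_2Y_2+N_0$, where $N_0$ is an independent standard normal and
$$z_1^2=z_2^2=\frac{|\eta|}{1-\lambda^2},\qquad z_1z_2=\frac{\eta}{1-\lambda^2}.$$
For a Gaussian pair $(Y_1,Y_2)$, conditioning on $Z$ adds the matrix $(z_iz_j)$ to the inverse covariance. This has two consequences.

(i) If $X\sim\mathcal N(0,1)$, the inverse covariance of $(Y_1,Y_2)$ has off-diagonal entry $-\eta/(1-\lambda^2)$. So $I(Y_1;Y_2|Z)=0$ for this input.

(ii) For any input, $(Y_1,Y_2)$ given $(X,Z)$ is Gaussian with inverse covariance
$$\frac1{1-\lambda^2}\begin{pmatrix}1+|\eta|&\eta-\lambda\\ \eta-\lambda&1+|\eta|\end{pmatrix}.$$
Its correlation is $(\lambda-\eta)/(1+|\eta|)=\rho$.

**Proof of (6).** Apply Steps 1–3 of Section 3 with this $Z$. In the last line of (11), the term $h(Y_1,Y_2,Z|X)$ does not depend on the input law.

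Subject to $\mathbb EX^2\le1$, each of the other three terms is maximized by $X\sim\mathcal N(0,1)$. For example,
$$h(Y_i|Z)\le\tfrac12\log\big(2\pi e\,\mathbb E(Y_i-\mu Z)^2\big),$$
where $\mu$ is the regression coefficient for that Gaussian input, and the right side is nondecreasing in $\mathbb EX^2$. By (i), therefore,
$$R_\Sigma\le\psi(S)-I(Y_1;Y_2|X,Z,K)+o(1).\tag{15}$$

Let $(A,B)$ be $(Y_1,Y_2)$ centered and scaled to unit variances, conditionally on $(X,Z)$. By (ii), its density given $(Q,\Omega_Q,Z)$ is $\varphi_\rho$. By (9), its density given $(K,Z)$ satisfies the hypothesis of Lemma 5.

The left side of (12) is convex in $I(A;B)$, $h(A|B)$ and $h(B|A)$. So (12) also holds with these quantities conditioned on $(K,Z)$. Since $K$ determines $X$, we have, in bits,
$$\begin{aligned}
h(B|A,K,Z)&=\tfrac12\log\big(2\pi e(1-\rho^2)\big)-\delta_1,\\
h(A|B,K,Z)&=\tfrac12\log\big(2\pi e(1-\rho^2)\big)-\delta_2.
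\end{aligned}$$
Consequently
$$2^{-2I(Y_1;Y_2|X,Z,K)}+\rho^2\,2^{-2(\delta_1+\delta_2)}\le1.$$
With (15), this gives (6) up to $o(1)$.

**Proof of (5).** For a set $L$ of messages and a standard normal vector $G^n$, put
$$i_L(s)=\tfrac1nI(X^n;\sqrt s\,X^n+G^n|L)\in[0,\psi(s)].$$
The conditional entropy power inequality [12] says that $(2^{2i_L(s)}-1)/s$ is nonincreasing in $s>0$. The observations $Y_2^n$, $Y_1^n$ and $(Y_1^n,Y_2^n)$ correspond to $s=S_2$, $S_1$ and $S$ respectively, and $S_2\le S_1\le S$.

For $L=(M_0,M_1)$, define $\alpha$ by $i_L(S_1)=\psi(\alpha S_1)$. Then $I(L;Y_1^n)\le nr_1(\alpha)$ and $i_L(S)\le\psi(\alpha S)$.

For $L=(M_0,M_2)$, define $\beta$ by $i_L(S_2)=\psi(\beta S_2)$, taking $\beta=1$ if $S_2=0$. Then $I(L;Y_2^n)\le nr_2(\beta)$, $i_L(S_1)\le\psi(\beta S_1)$ and $i_L(S)\le\psi(\beta S)$.

Substitution into (10) and its mirror image gives (5) up to $o(1)$. Finally, pass to a subsequence along which $(\alpha,\beta,\delta_1,\delta_2)$ converges. ∎

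## 6. Achievability

Assume $|\lambda|<1$ until the proof of Theorem 3(b).

### 6.1 A coding lemma

**Lemma 6** (special case of [1, Proposition 1]). Let $X=W_0+W_1+W_2$, with independent centered Gaussian layers of total variance 1. Let $\hat Y_2$ be a noisy linear function of $Y_2$, and $\hat Y_1$ a noisy linear function of $(Y_1,W_0,W_1)$. Either may instead be constant. Split $C_{12}=c+c'$ with $c,c'\ge0$, and put
$$d_1=I(\hat Y_2;Y_2|W_0,W_1,Y_1),\qquad d_2=I(\hat Y_1;W_1,Y_1|W_0,W_2,Y_2).$$
Then a nonnegative triple $(T_0,T_1,T_2)$ lies in $\mathcal C$ if
$$\begin{aligned}
T_1&\le\min\{I(W_1;Y_1|W_0)+(C_{21}-d_1)^+,\ I(W_1;Y_1,\hat Y_2|W_0)\},\\
T_0+T_1&\le\min\{I(W_0,W_1;Y_1)+(C_{21}-d_1)^+,\ I(W_0,W_1;Y_1,\hat Y_2)\},\\
T_0&\le I(W_0;Y_2)+c,\\
T_2&\le\min\{I(W_2;Y_2|W_0)+(c'-d_2)^+,\ I(W_2;Y_2,\hat Y_1|W_0)\}.
\end{aligned}$$

To obtain this, take $(W,U,V)=(W_0,W_1,W_2)$ and $\alpha_1C_{12}=c'$ in that proposition. Its five conditions follow from lines 2, 3+4, 1+3+4, 2+4 and 2+3+4 above. Operationally, receiver 2 first sends a binned quantization. Receiver 1 decodes $(W_0,W_1)$, then returns a bin index of $W_0$ and a binned quantization of its own.

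### 6.2 Two quantizers

Fix $\xi>0$, and put $g=\psi(\xi)$ and $\theta=\xi/(1+\xi)$. Let $N'\sim\mathcal N(0,1/(\xi S))$ be independent of everything else. With $N$ as in (1), the sum $N+N'$ has variance $1/(\theta S)$, and $h(N+N')-h(N')=g$.

**Quantizer I.** Take $W_2=0$, $\hat Y_1$ constant and $\hat Y_2=w_2Y_2+N'$. Then $\hat Y_2+w_1Y_1=X+N+N'$. If $W_1$ has variance $x$, it follows that
$$d_1\le g,\qquad I(W_1;Y_1,\hat Y_2|W_0)\ge\psi(x\theta S),\qquad I(W_0,W_1;Y_1,\hat Y_2)\ge\psi(\theta S).$$

**Quantizer II.** Take $\hat Y_2$ constant and $\hat Y_1=w_1Y_1-W_0-W_1+N'$. Then $\hat Y_1+w_2Y_2=W_2+N+N'$. So receiver 1 cancels its own codeword on behalf of receiver 2. If $W_2$ has variance $x$, then
$$d_2\le g,\qquad I(W_2;Y_2,\hat Y_1|W_0)\ge\psi(x\theta S).$$

Now let $\xi\le1$ and $R^*=\psi(S)+\log\xi$. For $x\le1$ we have $(1+\xi)(1+x\theta S)\ge x\xi(1+S)$. Hence
$$\xi\,2^{-2r}\le x\le1\quad\Longrightarrow\quad\psi(x\theta S)\ge R^*-r-g.\tag{16}$$

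**Lemma 7.** Let $\{i,j\}=\{1,2\}$. Suppose $R_c,R_p\ge0$ and $\beta\in[0,1]$ satisfy
$$\begin{gathered}
r_j(\beta)\le R_c\le r_j(\beta)+C_{ij},\qquad R_p\le\psi(\beta S_i)+C_{ji},\\
R_c+R_p\le\min\{\psi(S_i)+C_{ji},\ R^*\}.
\end{gathered}$$
Then common rate $(R_c-g)^+$ and private rate $(R_p-g)^+$ for receiver $i$ are jointly achievable.

*Proof.* The argument does not use $S_1\ge S_2$, so take $i=1$. Let $r=r_2(\beta)$. Use Quantizer I with $c=C_{12}$ and $x=\max\{\beta,\xi2^{-2r}\}\le1$. We check Lemma 6 for $T_0=(R_c-g)^+$, $T_1=(R_p-g)^+$ and $T_2=0$. All right sides in that lemma are nonnegative, so the positive parts cause no difficulty.

- Line 1 holds because $x\ge\beta$, $d_1\le g$, and (16) gives $\psi(x\theta S)\ge R^*-r-g\ge R_p-g$.
- Line 2 holds because $T_0+T_1\le(R_c+R_p-g)^+$, $d_1\le g$, and (16) gives $\psi(\theta S)\ge R^*-g$.
- For line 3, note that $2^{-2r}=(1+\beta S_2)/(1+S_2)$. Thus $1+xS_2\le(1+\xi)(1+\beta S_2)$, and so $I(W_0;Y_2)=r_2(x)\ge r-g$. ∎

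### 6.3 Proof of Theorem 3(a)

Let $R$ satisfy (7) with parameter $\beta$. Take $\xi=2^{R_\Sigma-\psi(S)}$, so that $R^*=R_\Sigma$. Put
$$t=R_\Sigma-\psi(S_1)-C_{21}.$$
The first inequality of (7) gives $t\le R_2$. The sum of the second and third gives $t\le C_{12}$. We treat three special cases and then reduce to them.

**Case A: $t\le0$.** If $r_2(\beta)>R_0+R_2$, increase $\beta$ until equality holds; this preserves (7). Apply Lemma 7 with $i=1$, $R_c=R_0+R_2$ and $R_p=R_1$. Then $R_1$ loses at most $g$, and $R_0,R_2$ together lose at most $g$.

**Case B: $R_1=0$.** Choose $\tilde\beta$ with $r_1(\tilde\beta)=\min\{R_0,\psi(S_1)\}$. Then $r_1(\tilde\beta)\le R_0\le r_1(\tilde\beta)+C_{21}$. Also $R_0+R_2\le\psi(S_2)+C_{12}$ and $R_0\ge r_2(\tilde\beta)$, so $R_2\le\psi(\tilde\beta S_2)+C_{12}$. Apply Lemma 7 with $i=2$, $R_c=R_0$ and $R_p=R_2$. This case needs only $R_\Sigma\le R^*$.

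**Case C: $C_{21}=0$ and $t>0$.** If $R_0+R_1\le g$, discard $M_0$ and $M_1$ and use Case B.

If $t\le g$, use Lemma 6 with no quantizers, $W_2=0$, $\operatorname{Var}W_1=\beta$ and $c=C_{12}$. It achieves $(T_0,T_1)=(R_0+R_2-t,R_1)$, so only $R_2$ is lowered, by $t$.

Otherwise $R_0+R_1>g$ and $t>g$. Use Quantizer II with
$$\operatorname{Var}W_2=x=\frac{\xi}{1+S_1},\qquad\operatorname{Var}W_1=u=\min\{\beta,1-x\},$$
and rates
$$T_1=(R_1-g)^+,\qquad T_0=\psi(S_1)-g-T_1,\qquad T_2=t-g.$$
Note that $\psi(xS_1)\le g$. Hence $v:=I(W_2;Y_2|W_0)\le\psi(xS_2)\le g<t$. We may therefore set $c'=t-v$ and $c=C_{12}-c'$, both nonnegative. We check the four lines of Lemma 6.

- Line 1: since $u+x\ge\beta$, we have $I(W_1;Y_1|W_0)=\psi((u+x)S_1)-\psi(xS_1)\ge R_1-g$.
- Line 2: $I(W_0,W_1;Y_1)=\psi(S_1)-\psi(xS_1)\ge\psi(S_1)-g=T_0+T_1$.
- Line 3: since $I(W_0;Y_2)+v=r_2(u)\ge r_2(\beta)$,
$$T_0\le\psi(S_1)-R_1=R_0+R_2-t\le r_2(\beta)+C_{12}-t\le I(W_0;Y_2)+c.$$
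- Line 4: $T_2=v+c'-g$ and $d_2\le g$. Also, (16) with $r=\psi(S_1)$ gives $\psi(x\theta S)\ge t-g$.

Now $T_0=(R_0+R_1-g-T_1)+(R_2-t)$, and both summands are nonnegative. Assign the first to $M_0$ and the second to $M_2$. Then $R_0,R_1$ together lose $g$, and $R_2$ loses $g$.

**General case.** Suppose $t>0$. Consider the rates and link capacities
$$(R_0,\ R_1+s,\ R_2-s;\ \ C_{12}-s,\ C_{21}+s),\qquad-\min\{R_1,C_{21}\}\le s\le t.$$
All entries are nonnegative. The sum rate and all four inequalities of (7) are unchanged along this segment. The right endpoint is in Case A, and the left endpoint is in Case B or Case C.

The given point, $s=0$, is a convex combination of the two endpoints. The permitted loss vectors $e$ form a convex set. Time sharing completes the proof. ∎

### 6.4 Proof of Theorem 3(b)

For the converse, the first two lines of (10) and their mirror images hold with $\delta_1=\delta_2=0$ for every $\lambda$. Their evaluation in the proof of (5) uses only the marginal channels. This gives the first three inequalities of (7).

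For achievability, let each receiver add independent Gaussian noise of variance $\epsilon$ to its output. This private randomness can afterwards be fixed to a best realization. The new channel has gains $S_i/(1+\epsilon)$ and correlation $\lambda/(1+\epsilon)$. Its parameter $S$ tends to infinity as $\epsilon\to0$, because $b\neq\lambda a$.

The first three right sides in (7) decrease by at most $\psi(\epsilon)$. So if $R\in\mathcal O$, then for small $\epsilon$ the triple with entries $(R_k-\psi(\epsilon))^+$ satisfies (7) for the new channel. Part (a) applies with $g\to0$. Since $\mathcal C$ is closed, $R\in\mathcal C$. ∎

## 7. Proof of Corollary 4

Put $y=2^{-2(\delta_1+\delta_2)}$. Adding the bounds on $R_0+R_2$ and $R_1$ in (5) gives $2^{2R_\Sigma}\le(1+S_1)2^{2C}y$. Inequality (6) gives $2^{2R_\Sigma}\le(1+S)(1-\rho^2y)$. Eliminating $y$, we get
$$2^{-2R_\Sigma}\ge\frac1{1+S}+\frac{\rho^2\,2^{-2C}}{1+S_1},$$
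which is the left inequality in (8).

For the right inequality, send a single layer to receiver $i$ using Quantizer I (or its mirror image) and an incoming link of capacity $C$. For any $\theta\in(0,1)$, this achieves a rate $T$ with
$$2^{2T}\ge\min\{(1-\theta)(1+S_i)2^{2C},\ \theta(1+S)\}.$$
Equalizing the two terms gives
$$2^{-2T}\le\frac1{1+S}+\frac{2^{-2C}}{1+S_i}.$$
Time-share $i=1$ and $i=2$ in proportions $C_{21}:C_{12}$, taking $i=1$ if $C=0$. Since $S_1\ge S_2$, this proves (8), and item 1 follows.

If $C_{21}\ge\psi(S)-\psi(S_1)$, the point $(0,\psi(S),0)$ satisfies (3) with $\alpha=0$ and $\beta=1$. It violates (6) whenever $\rho\ne0$. This proves item 2.

Finally take $a=b=1$, $C_{12}=0$ and $C_{21}=\psi(S)-\psi(S_1)$. The same point lies in $\mathcal R^G_{\rm FY}$, while (8) gives $C_\Sigma\le\psi(S)-\psi(\rho^2)$. As $\lambda\downarrow-1$, we have $S\to\infty$ and $\rho^2\to1$, so $\psi(\rho^2)\to\frac12$. Together with Theorem 3(a), this proves item 3. ∎
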